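\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\pa}{pa}

\begin{document}

\title{The shape of hidden variable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network distributes independent hidden variables to several observers.
We prove that the set of correlations it can produce is homeomorphic to a
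closed ball of explicit dimension, and that so is the closure of the set of
quantum correlations. This solves a problem of Fritz. In cumulant
coordinates these sets are convex with respect to a monomial action of the
cube, whose orbits are toric cubes. For an arbitrary discrete Bayesian
network with unrestricted hidden variables, the model is contractible and
is the closure of an open cell. It is a closed ball if there is at most one
hidden variable. With two hidden variables it need not be a manifold, and
the positive distributions near a point can have the homotopy type of any
finite complex.
\end{abstract}

\section{Introduction}

A \emph{network} has a set of \emph{parties} $V=[n]=\{1,\ldots,n\}$, a family
$\cS$ of subsets of $V$ called \emph{sources}, and finitely many
\emph{inputs} $a_i\in A_i$, indexed by a possibly empty set $I$. Party $v$
reads the inputs in a subset $I(v)\subseteq I$ and reports an output
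$x_v\in X_v$. All alphabets are finite and non-empty, and $|X_v|\geq 2$.
A \emph{behavior} is a conditional probability distribution $K(x|a)$ on
$X=\prod_v X_v$, given $a\in A=\prod_i A_i$. It is \emph{classical} if
\begin{equation}\label{eq:classical}
K(x|a)\,=\,\sum_{\lambda}\ \prod_{S\in\cS}p_S(\lambda_S)\
\prod_{v\in V}p_v\bigl(x_v\,\big|\,a_{I(v)},(\lambda_S)_{S\ni v}\bigr)
\end{equation}
for some distributions $p_S$ and conditional distributions $p_v$. The
\emph{hidden variables} $\lambda_S$ may take any finite number of values.
The behavior is \emph{quantum} if
\[
K(x|a)\,=\,\operatorname{tr}\Bigl[\Bigl(\bigotimes_{S}\rho_S\Bigr)
\Bigl(\bigotimes_{v}M_v(x_v|a_{I(v)})\Bigr)\Bigr].
\]
Here $\rho_S$ is a density matrix on a tensor product
$\bigotimes_{v\in S}\mathcal{H}_{S,v}$ of finite-dimensional Hilbert spaces,
and the $M_v(x_v|a_{I(v)})$ are positive semidefinite operators on
$\bigotimes_{S\ni v}\mathcal{H}_{S,v}$ whose sum over $x_v$ is the identity.
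We write $\cT_c$ and $\cT_q$ for these two sets of behaviors.

Since (\ref{eq:classical}) is linear in each $p_S$, Carath\'eodory's Theorem
bounds the number of hidden values that are needed, and continuous hidden
variables add nothing \cite{RGW}. Thus $\cT_c$ is the image of a product of
simplices, and hence of a cube, under a polynomial map. In particular, it is
compact and semialgebraic.

Two disjoint sets of parties are \emph{separated} if no source meets both.
A non-empty set $C\subseteq V$ is \emph{connected} if it is not the union of
two non-empty separated sets. Put $I(B)=\bigcup_{v\in B}I(v)$, and let $K_B$
be the marginal of $K$ on the outputs in $B$. Let $\cN$ be the set of
behaviors such that each $K_B$ depends only on the inputs in $I(B)$, and
$K_{B\cup B'}=K_BK_{B'}$ whenever $B$ and $B'$ are separated. We have
$\cT_c\subseteq\cT_q\subseteq\cN$. Without inputs, $\cN$ is the marginal
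independence model of a bidirected graph \cite{DR}.
Our first result determines the shape of all three sets.

\begin{theorem}\label{thm:one}
For every network, $\cT_c$, $\overline{\cT_q}$ and $\cN$ are homeomorphic to
a closed ball of dimension
\begin{equation}\label{eq:dim}
\sum_{C\ \mathrm{connected}}\ \ \prod_{i\in I(C)}|A_i|\ \prod_{v\in C}(|X_v|-1).
\end{equation}
For $\cT_c$ and $\cN$ the homeomorphism is semialgebraic. The interior of the
ball $\overline{\cT_q}$ lies in $\cT_q$.
\end{theorem}

The closure is necessary, since $\cT_q$ need not be closed \cite{Slo}.
The proof applies to any set of behaviors between $\cT_c$ and $\cN$ that is
stable under a simple mixing operation. This includes quantum behaviors on
infinite-dimensional Hilbert spaces.

\begin{example}\label{ex:three}
Take three parties with outputs in $\{\pm1\}$ and no inputs. For the single
source $\{1,2,3\}$, the set $\cT_c$ is the whole $7$-simplex. For the sources
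$\{1,2\}$ and $\{2,3\}$ it is a curved $6$-ball. The sources
$\{1,2\},\{1,3\},\{2,3\}$ form the \emph{triangle network}. Here $\cT_c$ and
$\overline{\cT_q}$ are $7$-balls, although they are not star-shaped subsets of
the simplex \cite{Ren}.
\end{example}

In a \emph{Bayesian network with hidden variables}, the observed variables
also influence each other. It is given by sources $\cS$ together with a
directed graph on $V$ whose edges $u\to v$ satisfy $u<v$. We associate to it
the network with $I=V$ and $A_v=X_v$, where $I(v)$ is the set $\pa(v)$ of
parents of $v$. Feeding the outputs back as inputs turns a behavior
$K\in\cN$ into the probability distribution
\[ \delta K(x)\,=\,K(x|x). \]
The \emph{classical model} $\cM_c=\delta(\cT_c)$ is known in statistics as
the marginal model, and $\cM_q=\delta(\cT_q)$ is the \emph{quantum model}.
Our hidden variables have no parents. In the classical case one can always
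arrange this, without changing the model or the number of hidden variables
\cite[Lemma 3.7]{Ev16}. The following holds for every graph.

\begin{theorem}\label{thm:two}
The models $\cM_c$, $\cM_q$ and $\overline{\cM_q}$ of any Bayesian network
with hidden variables are contractible. Each of them has a dense open subset
homeomorphic to $\R^d$, where $d$ is the number in (\ref{eq:nesteddim}) below.
\end{theorem}

Whether the closure of this open cell is always a ball turns out to depend
on the number of hidden variables. Our last two results locate the threshold.

\begin{theorem}\label{thm:three}
If the sources are pairwise disjoint, then $\cM_c$ is homeomorphic to a
closed ball. In particular, this holds for every Bayesian network with at
most one hidden variable.
\end{theorem}

\begin{theorem}\label{thm:four}
There is a Bayesian network with eleven observed and two hidden variables
that has the following property. For every non-empty finite simplicial
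complex $\Gamma$ there are alphabets and a point $P_0\in\cM_c$ such that the
strictly positive distributions $P\in\cM_c$ with $\|P-P_0\|<r$ form a space
homotopy equivalent to $\Gamma$, for all small $r>0$. If $\Gamma$ is not
contractible, then this model $\cM_c$ is not a topological manifold with
boundary.
\end{theorem}

This work is motivated by the study of \emph{toric cubes}, the images of
cubes under monomial maps, by Engstr\"om, Hersh and Sturmfels \cite{EHS}.
Toric cubes generalize the cells of the edge-product space of phylogenetics
\cite{GLMS}, and Basu, Gabrielov and Vorobjov \cite{BGV} proved that they are
closed balls. The authors of \cite{EHS} suggested carrying their topological
point of view to other models of algebraic statistics. We do this for
models whose hidden variables, unlike those of phylogenetics, have
unrestricted state spaces. These models are images of cubes under maps that
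are far from monomial, but those in Theorem~\ref{thm:one} are swept out by
toric cubes.

For networks without inputs, Fritz \cite[\S 3]{Fri} asked in 2012 whether
the set of classical correlations is always homeomorphic to a ball, and he
asked the same about quantum correlations. Theorem~\ref{thm:one} answers both
questions. Fritz proved that the classical set is path-connected; for the
bilocal network see also \cite{BRGP}. Renou, Wang, Boreiri, Beigi, Gisin and
Brunner \cite{Ren} proved for the triangle that the classical and quantum sets
are contractible and contain a neighborhood of the uniform distribution.
For general Bayesian networks, Evans \cite{Ev18} showed by a local analysis
at the uniform distribution that $\cM_c$ has the dimension of the nested
Markov model. The latter also contains $\cM_q$; see \cite{BH} for an
overview. Theorem~\ref{thm:two} is a global counterpart to Evans' theorem.

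\section{Cumulants and Convexity}

In this section we prove Theorem~\ref{thm:one}. From now on, behaviors and
their marginals are written as densities with respect to the uniform
distribution. So the constant function $1$ is the behavior with independent
uniform outputs.

Let $\cF$ be the space of real functions on $X\times A$, and let $E_v$ be the
operator that averages over $x_v$. These commuting projections give a
decomposition $\cF=\bigoplus_{B\subseteq V}\cF_B$. The summand $\cF_B$
consists of the functions of $x_B$ and $a$ that are annihilated by $E_v$ for
all $v\in B$. We write $f=\sum_B f^{(B)}$ accordingly. A behavior satisfies
$K^{(\emptyset)}=1$ and $K_B=\sum_{B'\subseteq B}K^{(B')}$.
A vector $t\in\R^V$ acts on $\cF$ by
\[ t\cdot f\,=\,\sum_{B\subseteq V}t^Bf^{(B)},\qquad
\hbox{where}\quad t^B=\prod_{v\in B}t_v. \]
A real number $t$ stands for the vector $(t,\ldots,t)$, so it acts on $\cF_B$
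by $t^{|B|}$. The indicator vector of $B$ sends $K$ to $K_B$.

We define a bilinear product $\star$ on $\cF$. For $f\in\cF_B$ and
$g\in\cF_{B'}$, let $f\star g=fg\in\cF_{B\cup B'}$ if $B\cap B'=\emptyset$,
and let $f\star g=0$ otherwise. This makes $\cF$ a commutative associative
algebra, on which each $t\in\R^V$ acts as an endomorphism. The ideal
$\mathfrak{m}=\bigoplus_{B\neq\emptyset}\cF_B$ is nilpotent. Hence the usual
power series, evaluated with $\star$, define mutually inverse polynomial maps
\[ \log:1+\mathfrak{m}\to\mathfrak{m}\qquad\hbox{and}\qquad
\exp:\mathfrak{m}\to1+\mathfrak{m}. \]
They commute with the action of $t$. We call $\log K$ the \emph{cumulant} of
$K$. This is a version of the cumulant coordinates of Sturmfels and Zwiernik
\cite{SZ}.

\begin{example}
The orbit of a cumulant $\kappa$ under $[0,1]^V$ is linearly isomorphic to
the toric cube parametrized by the monomials $t^B$ with $\kappa^{(B)}\neq0$.
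In the first network of Example~\ref{ex:three}, let all parties report the
same fair coin. Then $K=1+x_1x_2+x_2x_3+x_1x_3$ and $\log K=K-1$. The orbit
is the image of $(t_1t_2,\,t_2t_3,\,t_1t_3)$, which is the running example
of \cite{EHS}.
\end{example}

Suppose that the parties have two independent behaviors $K$ and $L$ at hand.
Each party $v$ tosses a private coin, and reports its output from $K$ with
probability $t_v$ and its output from $L$ otherwise. The result is the
\emph{local mixture}
\[ K\circ_tL\,=\,\sum_{B\subseteq V}t^B(1-t)^{V\setminus B}\,K_B\,L_{V\setminus B},
\qquad t\in[0,1]^V. \]
Interpolations of this kind underlie the connectivity results in
\cite{BRGP,Fri}.

\begin{definition}
A \emph{theory} is a set $\cT$ of behaviors with
$\cT_c\subseteq\cT\subseteq\cN$ that is closed under local mixtures.
\end{definition}

The set $\cT_q$ is a theory: let each source emit $\rho_S\otimes\rho'_S$, and
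let party $v$ use the operators
$t_v\,M_v\otimes1+(1-t_v)\,1\otimes M'_v$. The same construction with pairs
of hidden variables shows that $\cT_c$ is a theory. The closure of a theory
is a theory. The next proposition shows that $\cN$ is one as well.

For a connected set $C$, let $W_C\subseteq\cF_C$ be the subspace of functions
that depend on $a$ only through $a_{I(C)}$. The dimension of
$W=\bigoplus_{C}W_C$ is the number (\ref{eq:dim}).

\begin{proposition}\label{prop:convex}
A behavior $K$ lies in $\cN$ if and only if $\log K\in W$. For any two
behaviors $K,L$ and any $t\in[0,1]^V$ we have
\begin{equation}\label{eq:convex}
\log(K\circ_tL)\,=\,t\cdot\log K\,+\,(1-t)\cdot\log L.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\log K$. Then $\log K_B=\sum_{B'\subseteq B}\kappa^{(B')}$.
So each $K_B$ depends only on the inputs in $I(B)$ if and only if the same is
true for each $\kappa^{(B)}$. For disjoint $B$ and $B'$ we have
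$K_BK_{B'}=K_B\star K_{B'}$. Hence $K_{B\cup B'}=K_BK_{B'}$ if and only if
$\kappa^{(D)}=0$ for all $D\subseteq B\cup B'$ that meet both $B$ and $B'$.
This holds for all separated pairs if and only if $\kappa^{(D)}=0$ for all $D$
that are not connected. The first claim follows.

Now expand $K\circ_tL$ into the products $K^{(D)}L^{(D')}$. Such a product
occurs only if $D\cap D'=\emptyset$. Its coefficient is the probability
$t^D(1-t)^{D'}$ that all parties in $D$ choose $K$ and all parties in $D'$
choose $L$. Therefore $K\circ_tL=(t\cdot K)\star((1-t)\cdot L)$, and taking
logarithms gives (\ref{eq:convex}).
\end{proof}

Equation (\ref{eq:convex}) says that $\log\cT$ is convex, provided that
multiplication by scalars is replaced by the monomial action of the cube.
To exploit this we need one interior point. The following lemma is a version
of the local results in \cite{Ev18,Ren}.

\begin{lemma}\label{lem:nbhd}
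The set $\log\cT_c$ is a neighborhood of $0$ in $W$.
\end{lemma}

\begin{proof}
The space $W_C$ is spanned by products $\omega=\prod_{v\in C}\phi_v$, where
$\phi_v$ is a function of $x_v$ and $a_{I(v)}$ with $E_v\phi_v=0$ and
$|\phi_v|\leq1$. We claim that $1+\omega$ is classical. Since $C$ is
connected, there is a tree with vertex set $C$ each of whose edges is
contained in a source. Let that source carry an independent uniform sign for
the edge, and let $\sigma_v$ be the product of the signs of the edges at $v$.
Each $v\in C$ draws its output from the density $1+\sigma_v\phi_v$, and the
other parties draw uniformly. For $B\subseteq C$, the product
$\prod_{v\in B}\sigma_v$ is the product of the signs of the edges between $B$
and $C\setminus B$. Its mean is $1$ if $B\in\{\emptyset,C\}$, and $0$
otherwise. So the resulting behavior is $1+\omega$.

Since $\omega\star\omega=0$, its cumulant is $\omega$. By rescaling one factor
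$\phi_v$ we get $s\omega\in\log\cT_c$ for all $s\in[-1,1]$. Choose a basis
$\omega_1,\ldots,\omega_m$ of $W$ consisting of such products, with
$\omega_j\in W_{C_j}$. We mix the behaviors $1+s_j\omega_j$ one after the
other, giving weight $1/j$ to the $j$th. By (\ref{eq:convex}), the set
$\log\cT_c$ contains $\sum_j m^{-|C_j|}s_j\omega_j$ for all $s\in[-1,1]^m$.
\end{proof}

The last step of the next proof is in the spirit of the contractive flows of
Galashin, Karp and Lam \cite{GKL}.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\cT$ be any theory. The set $Y=\log\cT$ is a bounded subset of $W$, and
$\log$ is a homeomorphism from $\overline{\cT}$ onto $\overline{Y}$. Let
$Y^\circ$ be the interior of $Y$ in $W$. We first show that
\begin{equation}\label{eq:inward}
t\cdot\overline{Y}\,\subseteq\,Y^\circ\qquad\hbox{for all real $t\in[0,1)$.}
\end{equation}
By Lemma~\ref{lem:nbhd} there is an open neighborhood $U\subseteq\log\cT_c$ of
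$0$ in $W$. Then $(1-t)\cdot U$ is also an open neighborhood of $0$. Given
$\kappa\in\overline{Y}$, choose $\kappa'\in Y$ so close to $\kappa$ that
\begin{equation}\label{eq:cover}
t\cdot\kappa\,\in\,t\cdot\kappa'+(1-t)\cdot U.
\end{equation}
The set on the right is open, and it lies in $Y$ by (\ref{eq:convex}). This
proves (\ref{eq:inward}).

For $\kappa\in W$ put
$\gamma(\kappa)=\inf\{t>0:\kappa\in t\cdot\overline{Y}\}$. This number is
finite because $0\in Y^\circ$, and it is positive for $\kappa\neq0$ because
$Y$ is bounded. It satisfies $\gamma(t\cdot\kappa)=t\,\gamma(\kappa)$ for
$t>0$. From (\ref{eq:inward}) we obtain, for all $r>0$,
\[ \{\gamma\leq r\}\,=\,r\cdot\overline{Y}\qquad\hbox{and}\qquad
\{\gamma<r\}\,=\,r\cdot Y^\circ. \]
The first set is closed and the second is open, so $\gamma$ is continuous.

Choose an inner product on $W$ for which the $W_C$ are orthogonal. Its unit
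ball also satisfies (\ref{eq:inward}), and defines a function $\gamma_0$ with
the same properties. Set $h(0)=0$ and
\[ h(\kappa)\,=\,\frac{\gamma(\kappa)}{\gamma_0(\kappa)}\cdot\kappa
\qquad\hbox{for $\kappa\neq0$.} \]
Then $\gamma_0\circ h=\gamma$, which shows that $h$ is continuous also at $0$.
The ratio $\gamma/\gamma_0$ is invariant under the action of positive
numbers, so exchanging $\gamma$ and $\gamma_0$ gives a continuous inverse.
Thus $h$ is a homeomorphism of $W$ that takes $\overline{Y}$ to the closed
unit ball and $Y^\circ$ to the open unit ball. If $\cT$ is semialgebraic,
then so is $h$. It remains to recall that $\cT_c$ and $\cN$ are closed and
semialgebraic.
\end{proof}

The proof shows that a little local noise removes the need for both limits
and large Hilbert spaces.

\begin{corollary}
For every network and every real $t\in[0,1)$ there is an integer $N$ such
that $K\circ_t1$ is a quantum behavior with all
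$\dim\mathcal{H}_{S,v}\leq N$, for every $K\in\overline{\cT_q}$.
\end{corollary}

\begin{proof}
Finitely many of the open sets in (\ref{eq:cover}) cover the compact set
$t\cdot\overline{Y}$. Each consists of the cumulants of local mixtures of one
quantum behavior with classical behaviors, and the latter need only a bounded
number of hidden values.
\end{proof}

We record two more facts for later use. Any $\kappa\in Y^\circ$ equals
$r\cdot\log K$ for some $K\in\cT$ and some $r\in(0,1)$. Then
$\exp\kappa=K\circ_r1\geq(1-r)^n$, and
$t\cdot\kappa=r\cdot\log(K\circ_t1)$. Therefore
\begin{equation}\label{eq:interior}
\exp\kappa>0\quad\hbox{and}\quad t\cdot\kappa\in Y^\circ
\qquad\hbox{for all $\kappa\in Y^\circ$ and $t\in[0,1]^V$.}
\end{equation}

\section{Parametrization by an Open Cell}

We now fix a Bayesian network and a theory $\cT$ on the associated network,
and we prove Theorem~\ref{thm:two} for $\cM=\delta(\cT)$. The map $\delta$
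usually lowers the dimension, so we first need coordinates on its image.
They are adapted from the work of Tian and Pearl \cite{TP} and of Evans and
Richardson \cite{ER} on nested Markov models. We derive what is needed.

For $B\subseteq V$ let $\pa(B)=\bigcup_{v\in B}\pa(v)$, and let
$H(B)=B\setminus\pa(B)$ be the set of elements with no child in $B$. The
largest element of $B$ lies in $H(B)$. For $K\in\cN$ put $Q_B=\delta K_B$.
This is a non-negative function of $x_{B\cup\pa(B)}$, with $Q_\emptyset=1$ and
$Q_V=\delta K$. We have
\begin{equation}\label{eq:rules}
Q_{B\cup B'}=Q_BQ_{B'}\ \hbox{ for separated $B,B'$},\qquad
E_vQ_B=Q_{B\setminus\{v\}}\ \hbox{ for $v\in H(B)$}.
\end{equation}
The second rule holds because $K_B$ does not depend on $a_v$. It implies that
$Q_{B\cap[k]}$ is the average of $Q_B$ over the $x_v$ with
$v\in B\setminus[k]$. In particular, $\delta K$ is a probability density, and
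$Q_{[k]}$ is its marginal on the first $k$ variables.

The \emph{components} of $B$ are its maximal connected subsets. They are
pairwise separated. A set is \emph{reachable} if it arises from $V$ by
repeatedly passing from a set $B$ to one of its components, or to
$B\setminus\{v\}$ with $v\in H(B)$. A connected reachable set is
\emph{intrinsic}. For intrinsic $C$, let $U_C$ be the space of functions of
$x_{C\cup\pa(C)}$ that are annihilated by $E_v$ for all $v\in H(C)$, and define
\begin{equation}\label{eq:theta}
\theta_C(K)\,=\,\Bigl(\prod_{v\in H(C)}(1-E_v)\Bigr)Q_C
\,=\,\sum_{J\subseteq H(C)}(-1)^{|J|}\,Q_{C\setminus J}\ \in\ U_C.
\end{equation}
The vector $\theta(K)=(\theta_C(K))_C$ lies in the space
$\Theta=\bigoplus_CU_C$, of dimension
\begin{equation}\label{eq:nesteddim}
d\,=\,\sum_{C\ \mathrm{intrinsic}}\ \ \prod_{u\in\pa(C)}|X_u|\
\prod_{v\in H(C)}(|X_v|-1).
\end{equation}

\begin{example}
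Consider the chain $1\to2\to3\to4$ with the source $\{2,4\}$ and binary
variables. The intrinsic sets are $\{1\},\{2\},\{3\},\{4\}$ and $\{2,4\}$.
So $d=1+2+2+2+4=11$, in agreement with \cite[Example 1.1]{Ev18}. By
Theorem~\ref{thm:three}, this model is a closed $11$-ball in the $15$-simplex.
\end{example}

\begin{proposition}\label{prop:coordinates}
There is a polynomial map $\Psi$ such that $\delta K=\Psi(\theta(K))$ for all
$K\in\cN$. There is a continuous map $R$, defined on the strictly positive
densities, such that $\theta(K)=R(\delta K)$ for all $K\in\cN$ with
$\delta K>0$.
\end{proposition}

\begin{proof}
We show by induction on $|B|$ that $Q_B$ is a polynomial in $\theta$ for every
reachable $B$. If $B$ is not connected, then $Q_B$ is the product of the
$Q_D$ over the components $D$ of $B$. If $B$ is connected, then we solve
(\ref{eq:theta}) for $Q_B$, noting that the sets $B\setminus J$ are reachable.
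The case $B=V$ gives $\Psi$.

For the second claim, suppose that $Q_B>0$. By (\ref{eq:rules}), the
functions $Q_{B\setminus\{v\}}$ for $v\in H(B)$ and the functions
$Q_{B\cap[k]}$ are averages of $Q_B$, so they are positive. For a component
$D$ of $B$, the first rule in (\ref{eq:rules}) gives
\[ Q_D\,=\,\prod_{v\in D}\frac{Q_{D\cap[v]}}{Q_{D\cap[v-1]}}
\,=\,\prod_{v\in D}\frac{Q_{B\cap[v]}}{Q_{B\cap[v-1]}}. \]
Starting from $Q_V=\delta K$, these formulas express $Q_B$ for every reachable
$B$, and hence $\theta$, as a continuous function of $\delta K$.
\end{proof}

As before, let $Y^\circ$ be the interior of $\log\cT$ in $W$.

\begin{proposition}\label{prop:cell}
The set $\Omega=\theta(\exp Y^\circ)$ is open in $\Theta$ and homeomorphic to
$\R^d$.
\end{proposition}

\begin{proof}
For intrinsic $C$, the map $\delta$ sends $W_C$ onto $U_C$. Indeed, both spaces
are tensor products over $v\in C\cup\pa(C)$, and $\delta$ respects the
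factors. It is an isomorphism on the factor of $v$ unless
$v\in C\cap\pa(C)$. In that case it restricts functions of $(x_v,a_v)$ with
mean zero in $x_v$ to the diagonal, and this is surjective because
$|X_v|\geq2$.

Let $K=\exp\kappa$. Since $\kappa^{(C)}\star\kappa^{(C')}=0$ for all non-empty
$C'\subseteq C$, we have
$K_C=\kappa^{(C)}+\exp\bigl(\sum_{C'\subsetneq C}\kappa^{(C')}\bigr)$. Hence
\[ \theta_C(K)\,=\,\delta\kappa^{(C)}\,+\,
\hbox{a polynomial in the $\kappa^{(C')}$ with $C'\subsetneq C$.} \]
The derivative of $\theta\circ\exp$ with respect to the $\kappa^{(C)}$ with $C$
intrinsic is thus block triangular, with surjective diagonal blocks. So
$\theta\circ\exp$ is a submersion on $Y^\circ$, and $\Omega$ is open. It is
also bounded.

Let $\Theta_k$ be the sum of the $U_C$ with $\max C=k$, and let $\Omega_k$ be
the projection of $\Omega$ to $\Theta_1\times\cdots\times\Theta_k$. Thus
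$\Omega_0$ is a point and $\Omega_n=\Omega$. Let $t\in[0,1]^V$ have $k$th
coordinate $s$ and all other coordinates $1$. Its action preserves $Y^\circ$
by (\ref{eq:interior}). It does not change $\theta_C$ if $\max C<k$. If
$\max C=k$, then it replaces $Q_C$ by $sQ_C+(1-s)E_kQ_C$, so it multiplies
$\theta_C$ by $s$. Hence the bounded open set
$\Omega_k\subseteq\Omega_{k-1}\times\Theta_k$ projects onto $\Omega_{k-1}$, and
with each point $(b,y)$ it contains $(b,sy)$ for all $s\in[0,1]$.

Let $\rho$ be the distance to the complement of $\Omega_k$ in
$\Theta_1\times\cdots\times\Theta_k$. Consider the continuous map
\[ \Omega_k\to\Omega_{k-1}\times\Theta_k,\qquad
(b,y)\mapsto\Bigl(b,\ y\int_0^1\frac{ds}{\rho(b,sy)}\Bigr). \]
For a unit vector $e\in\Theta_k$, the points $(b,re)$ with $r\geq0$ lie in
$\Omega_k$ precisely for $r$ in some bounded interval $[0,r_0)$. Our map sends
$(b,re)$ to $(b,\,e\int_0^r du/\rho(b,ue))$. This integral increases strictly
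from $0$ to $\infty$, since $\rho(b,ue)\leq r_0-u$. So the map is bijective,
and it is a homeomorphism by invariance of domain. By induction on $k$, the
set $\Omega$ is homeomorphic to $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\cT$ be $\cT_c$, $\cT_q$ or $\overline{\cT_q}$. The set
$\cM^\circ=\delta(\exp Y^\circ)$ is dense in $\cM$ by (\ref{eq:inward}), and
it consists of positive densities by (\ref{eq:interior}). By
Proposition~\ref{prop:coordinates}, the maps $R$ and $\Psi$ are inverse
homeomorphisms between $\cM^\circ$ and $\Omega$, and
$\cM^\circ=\{P\in\cM: P>0,\ R(P)\in\Omega\}$. By Proposition~\ref{prop:cell},
this set is open in $\cM$ and homeomorphic to $\R^d$.

For $P=\delta K\in\cM$ and $t=(1,\ldots,1,s,0,\ldots,0)$, with $s\in[0,1]$ in
position $k$, we have
\[ sQ_{[k]}+(1-s)Q_{[k-1]}\,=\,\delta(K\circ_t1)\,\in\,\cM. \]
The left side depends only on $s$ and on marginals of $P$. These homotopies,
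performed for $k=n,\ldots,1$, contract $\cM$ to the uniform distribution.
\end{proof}

\section{Collapsing and Pinching}

When some outcomes have probability zero, the coordinates $\theta$ can no
longer be recovered from the distribution. The resulting identifications
are harmless for one hidden variable, but not for two. We shall use the
following four facts from topology. Recall that compact semialgebraic sets
are polyhedra \cite[\S 9.2]{BCR}.

\begin{itemize}
\item[(T1)] If $\varphi:Z\to Z'$ is a continuous surjection of compact
polyhedra whose fibers are contractible polyhedra, then
$\varphi^{-1}(O)\to O$ is a homotopy equivalence for every open
$O\subseteq Z'$ (Lacher \cite{Lac}).
\item[(T2)] A finite simplicial complex that has the integral local homology
of $\R^m$ at every point is a topological $m$-manifold if $m\leq2$, or if
$m\geq3$ and all vertex links are simply connected (Edwards and Freedman; see
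\cite[\S 10.4]{Dav}).
\item[(T3)] A continuous surjection between closed $m$-manifolds is a uniform
limit of homeomorphisms if each fiber is \emph{cellular}, that is, the
intersection of a sequence of closed $m$-balls, each in the interior of the
previous one. This is elementary for $m=1$. It is due to Youngs \cite{You} for
$m=2$, Armentrout \cite{Arm} for $m=3$, Quinn \cite{Qui} for $m=4$, and
Siebenmann \cite{Sie} for $m\geq5$.
\item[(T4)] The homeomorphism group of a closed manifold is locally
path-connected in the uniform topology (\v{C}ernavski\u{\i}; Edwards and Kirby
\cite{EK}).
\end{itemize}

\begin{lemma}\label{lem:collapse}
Let $\varphi$ be a polynomial map on a convex polytope $\cP$. Suppose that
every fiber of $\varphi$ is convex, and that the fiber through any point in
the relative interior of $\cP$ is a singleton. Then $\varphi(\cP)$ is
homeomorphic to $\cP$.
\end{lemma}

\begin{proof}
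If $\dim\cP\leq1$, then $\varphi$ is injective. So let
$\cP\subset\R^{m+1}$ have $0$ in its interior, with $m\geq1$. The sphere
$\partial\cP$ is a union of fibers. We first show that the polyhedron
$\Sigma=\varphi(\partial\cP)$ is an $m$-manifold.

Let $y\in\Sigma$ and $F=\varphi^{-1}(y)$. Being convex, $F$ lies in a facet of
$\cP$, say in the hyperplane $\{\nu=1\}$ for a linear form $\nu$. The map
$z\mapsto z/\nu(z)$ fixes $F$ and identifies the open subset $\{\nu>0\}$ of
$\partial\cP$ with that hyperplane. In this chart, let $O_\epsilon$ be the open
$\epsilon$-neighborhood of $F$. Its closure is a convex body, so $F$ is
cellular. The rays of the nearest point map onto $F$ show that
$O_\epsilon\setminus F$ is homeomorphic to $S^{m-1}\times(0,\epsilon)$.

By (T1) and Alexander duality,
\[ H_i(\Sigma,\Sigma\setminus\{y\})\,\cong\,H_i(\partial\cP,\partial\cP\setminus F)
\,\cong\,H^{m-i}(F). \]
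So $\Sigma$ has the local homology of $\R^m$. Now let $m\geq3$, and let $y$ be
a vertex of a triangulation of $\Sigma$, with link $L$ and open star $O$.
Choose $\epsilon$, and then a smaller homothetic copy $O'$ of $O$, such that
$\varphi^{-1}(O')\subseteq O_\epsilon\subseteq\varphi^{-1}(O)$. By (T1), the
inclusion $\varphi^{-1}(O')\setminus F\to\varphi^{-1}(O)\setminus F$ is a
homotopy equivalence between two spaces of the homotopy type of $L$. It
factors through the simply connected space $O_\epsilon\setminus F$. Hence $L$
is simply connected, and $\Sigma$ is a manifold by (T2).

By (T3), there are homeomorphisms $g_j:\partial\cP\to\Sigma$ that converge
uniformly to $\varphi$. In particular, $\Sigma$ is a sphere. The maps
$g_{j+1}g_j^{-1}$ converge uniformly to the identity. By (T4), for large $j$ we
can join $g_j$ to $g_{j+1}$ by paths of homeomorphisms whose diameters tend to
zero. Concatenating these paths gives a homotopy $h_r:\partial\cP\to\Sigma$,
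$r\in[0,1]$, such that $h_r$ is a homeomorphism for $r<1$ and
$h_1=\varphi|_{\partial\cP}$.

The formula $rz\mapsto(r,h_r(z))$, for $z\in\partial\cP$, defines a continuous
surjection from $\cP$ onto the cone over $\Sigma$ with apex at $r=0$. It has
the same fibers as $\varphi$. By compactness, $\varphi(\cP)$ is homeomorphic to
this cone, which is a closed $(m+1)$-ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Each component $D$ of $V$ is a source or a singleton. By (\ref{eq:classical}),
the set $\cP_D$ of functions $Q_D$ that come from classical behaviors is the
convex hull of those for which each $x_v$ with $v\in D$ is a deterministic
function of $x_{\pa(v)}$. So $\cP_D$ is a polytope. Different components have
independent parameters, so $\cM_c$ is the image of $\cP=\prod_D\cP_D$ under
the multiplication map $\varphi\bigl((Q_D)_D\bigr)=\prod_DQ_D$.

Suppose that $(Q_D)$ and $(Q'_D)$ have the same image $P$, and fix $x\in X$.
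The marginal $P_k$ of $P$ on the first $k$ variables equals
$\prod_DQ_{D\cap[k]}=\prod_DQ'_{D\cap[k]}$. In passing from $k-1$ to $k$, only
the factor with $k\in D$ changes. By induction on $k$, we get
$Q_{D\cap[k]}(x)=Q'_{D\cap[k]}(x)$ for all $D$, as long as
$P_0(x),\ldots,P_{k-1}(x)$ are positive.

If $P(x)>0$, then all $P_k(x)$ are positive, and $Q_D(x)=Q'_D(x)$ for all $D$.
If $P(x)=0$, let $k$ be minimal with $P_k(x)=0$, and let $D$ contain $k$. Then
$Q_{D\cap[k]}(x)=Q'_{D\cap[k]}(x)=0$. These numbers are averages of
non-negative values that include $Q_D(x)$ and $Q'_D(x)$ respectively. So
$Q_D(x)=Q'_D(x)=0$.

In both cases the product at $x$ is constant along the segment from $(Q_D)$ to
$(Q'_D)$. Hence the fibers of $\varphi$ are convex, and the fibers over
strictly positive densities are singletons. Each $\cP_D$ consists of
non-negative functions and contains the constant $1$, so the functions in its
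relative interior are strictly positive. Now Lemma~\ref{lem:collapse} applies.
\end{proof}

For two hidden variables, we make the fibers of the parametrization as
complicated as we like. The idea is to force a relation between two
independent hidden quantities without revealing either of them. The device
for this is borrowed from the one-time truth tables of secure computation
\cite{IKMOP}, and the passage from a relation to a complex goes back to
Dowker \cite{Dow}.

Let $\Gamma$ be a non-empty finite simplicial complex. For a large integer $N$,
label its vertices by distinct elements of $\Z_N$, and do the same for its
facets. Define $\chi:\Z_N^2\to\Z_2$ by $\chi(i,j)=0$ if $i$ and $j$ are the
labels of a vertex and of a facet containing it, and by $\chi(i,j)=1$
otherwise. We consider seven random variables: the entries of two pairs
$y=(y_1,y_2)$ and $z=(z_1,z_2)$ in $\Z_N^2$, a bit $w\in\Z_2$, and two functions
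$f,g:\Z_N^2\to\Z_2$. Let $\Phi$ be the set of their joint distributions such
that, almost surely,
\begin{itemize}
\item[(a)] $g(u)=f(u)+\chi(u-y)$ for all $u\in\Z_N^2$, with $(y,f)$ uniformly
distributed;
\item[(b)] $w=f(z)$, with $(z,f)$ uniformly distributed;
\item[(c)] $w=g(z)$, with $(z,g)$ uniformly distributed;
\end{itemize}
and such that $(y_1,z_1)$ is independent of $(y_2,z_2)$. Conditions (a), (b)
and (c) prescribe the marginal distributions of $(y,f,g)$, of $(z,w,f)$ and of
$(z,w,g)$.

\begin{lemma}\label{lem:gadget}
The compact semialgebraic set $\Phi$ is homotopy equivalent to $\Gamma$.
\end{lemma}

\begin{proof}
For $q\in\Phi$, let $q_i$ be the distribution of $(y_i,z_i)$, and put
$c_i=z_i-y_i$. Each $q_i$ has uniform marginals. We have
$\chi(c_1,c_2)=g(z)-f(z)=0$ almost surely. Since $c_1$ and $c_2$ are
independent,
\begin{equation}\label{eq:support}
\chi\ \hbox{ vanishes on }\ \operatorname{supp}(c_1)\times\operatorname{supp}(c_2).
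\end{equation}
Conversely, let $q_1,q_2$ have uniform marginals and satisfy
(\ref{eq:support}). Draw $(y_1,z_1)$, $(y_2,z_2)$ and a uniform $f$
independently, and define $g$ and $w$ by (a) and (b). Given $(y,z)$, the
function $g$ is uniform, and $g(z)=f(z)$ by (\ref{eq:support}). So (c) holds,
and $(q_1,q_2)$ comes from a point of $\Phi$.

Realize $\Gamma$ as the set of distributions on its vertices whose support is
a face. Consider the three maps
\[ q\ \mapsto\ (q_1,q_2)\ \mapsto\ q_1\ \mapsto\ \hbox{the distribution of $c_1$,} \]
each regarded as a map onto its image. Any distribution of $c_i$ comes from
some $q_i$ with uniform marginals: take $y_i$ uniform and independent of $c_i$.
So the last image is $\Gamma$, and the second image consists of all $q_1$ with
uniform marginals that map to $\Gamma$. The fibers of the first and third maps
are cut out from a simplex by linear equations. A fiber of the second map
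consists of the $q_2$ with uniform marginals for which $c_2$ is supported on
the facets containing $\operatorname{supp}(c_1)$. Thus all fibers are convex
polytopes, and all three maps are homotopy equivalences by (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The observed variables are the seven variables above and four \emph{switches}
$s_1,\ldots,s_4\in\{0,1\}$. The edges are $s_i\to s_j$ for $i<j$, together with
\[ s_1\to y_1,y_2,\qquad s_2\to z_1,z_2,w,\qquad s_3\to f,\qquad s_4\to g. \]
The two sources are $\{y_1,z_1,w,f,g\}$ and $\{y_2,z_2,w,f,g\}$. In this proof,
$\cT_c$ refers to the network with these seven parties and two sources, and
with the switches as inputs. Let $\Delta$ be the simplex of distributions on
$\{0,1\}^4$. Then $\cM_c$ is the image of $\mathcal{B}=\Delta\times\cT_c$ under
the map
\[ \mu(\pi,K)(s,x)\,=\,\pi(s)\,K(x|s). \]
By Theorem~\ref{thm:one}, $\mathcal{B}$ is a closed ball.

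We define $P_0$ as follows. The switches are uniformly distributed on the three
vectors $1011$, $0110$ and $0101$. Every party whose switch is $0$ reports $0$.
The remaining parties are $(y,f,g)$, $(z,w,f)$ and $(z,w,g)$ in the three
cases, and they have the distributions (a), (b) and (c).

We claim that $\mu^{-1}(P_0)$ is homeomorphic to $\Phi$. Let $(\pi,K)$ lie in
this fiber. Then $\pi$ is determined. Each switch is $0$ in at least one of the
three vectors. Since $K\in\cN$, a party reports $0$ whenever its switch is $0$,
and the joint distribution of the other parties is a marginal of
$q=K(\,\cdot\,|1111)$. So $K$ is determined by $q$. This $q$ satisfies (a), (b)
and (c), and it lies in $\Phi$ because $\{y_1,z_1\}$ and $\{y_2,z_2\}$ are
separated. Conversely, every $q\in\Phi$ arises from a classical behavior. Let
the $i$th hidden variable carry $(y_i,z_i)$. Let the first also carry, for each
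possible value of $(y,z)$, an independent sample of $(w,f,g)$ from its
conditional distribution under $q$. The parties $w,f,g$ see both hidden
variables and use the appropriate sample. This proves the claim, and shows that
$P_0\in\cM_c$.

For small $r>0$, the open subset $\mathcal{B}_r=\{\|\mu-P_0\|<r\}$ of
$\mathcal{B}$ deformation retracts onto $\mu^{-1}(P_0)$. This holds for the
sublevel sets of any non-negative continuous semialgebraic function on a
compact semialgebraic set \cite[Chapter 9]{BCR}. By Lemma~\ref{lem:gadget},
$\mathcal{B}_r$ is homotopy equivalent to $\Gamma$.

The map $\mu$ restricts to a homeomorphism from
$\mathcal{B}^+=\{\pi>0,\,K>0\}$ onto the set $\cM^+$ of strictly positive
distributions in $\cM_c$. By (\ref{eq:interior}), $\mathcal{B}^+$ contains the
interior of the ball $\mathcal{B}$. Deleting part of the boundary of a manifold
does not change its homotopy type, since the boundary has a collar. So
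$\mathcal{B}_r\cap\mathcal{B}^+$ is homotopy equivalent to $\Gamma$, which is
the first assertion.

Finally, suppose that $\cM_c$ is a manifold with boundary. The map $\mu$ is a
homeomorphism from $\{\pi>0\}\times\cT_c$ onto an open subset of $\cM_c$. Hence
$\mu(\pi,K)\in\partial\cM_c$ whenever $\pi>0$ and $K\in\partial\cT_c$. Since
$\partial\cM_c$ is closed, it contains $\mu(\Delta\times\partial\cT_c)$.

We show that the latter set contains every $P=\mu(\pi,K)$ outside $\cM^+$. If
$K\notin\partial\cT_c$, then $K>0$, so $\pi(s)=0$ for some $s$. The set $C$ of
all seven parties is connected and reads all inputs. So there is a non-zero
$\omega\in W_C$ that vanishes for all inputs other than $s$. The ray
$\exp(\log K+u\omega)=K+u\omega$, $u\geq0$, meets $\partial\cT_c$, and $\mu$ is
constant along it.

Thus $\cM_c\setminus\cM^+\subseteq\partial\cM_c$. Using the collar again, we see
that $\{P\in\cM_c:\|P-P_0\|<r\}$ is homotopy equivalent to its intersection with
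$\cM^+$, and hence to $\Gamma$. For small $r$ this set is contractible, by the
local conic structure of semialgebraic sets \cite[\S 9.3]{BCR}. So $\Gamma$ is
contractible.
\end{proof}

\begin{example}
Let $\Gamma$ consist of two points. We may take $N=2$ and $\chi(i,j)=i+j$. The
distribution $P_0$ certifies that the independent bits $c_1$ and $c_2$ are
equal, and hence constant, but it does not reveal the constant. Every nearby
positive distribution does reveal it. So two sheets of the model are pinched
together at $P_0$.
\end{example}

\begin{remark}
The point $P_0$ has zero entries. We do not know whether the strictly positive
distributions in $\cM_c$ form a manifold with boundary for every Bayesian
network. They do if no edge joins two vertices in the same component of $V$.
In that case every connected set $C$ is intrinsic and $\delta:W_C\to U_C$ is
bijective. So $\theta$ is injective on $\cT_c$, by the triangular form in the
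proof of Proposition~\ref{prop:cell}. Proposition~\ref{prop:coordinates} then
identifies the positive distributions with an open subset of the ball $\cT_c$.
\end{remark}

\end{document}
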